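\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bi}{\mathbf{b}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tdeg}{\operatorname{tdeg}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title{The braid index of links represented by alternating arborescent diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas that read the braid index off an alternating diagram are known for rational links and, more generally, for alternating Montesinos links. In this paper we prove such a formula for every oriented link that has an alternating arborescent diagram. This establishes the braid index conjecture of Murasugi and Przytycki for these diagrams and determines the maximal self-linking number of the links. The result cannot be obtained from the span of the HOMFLY polynomial: we exhibit prime knots in this class whose braid index exceeds the Morton--Franks--Williams bound by an arbitrarily large amount. Our lower bound comes from cutting a transverse representative along convex four-punctured spheres and showing that, in the skein space, the transverse tangles inside each sphere are generated by two rational tangles.
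\end{abstract}

\maketitle

\section{Introduction}

Most computations of the braid index $\bi(L)$ of an oriented link $L$ rest on two inequalities. The first is the Morton--Franks--Williams (MFW) inequality \cite{FW,Mo},
$$\bi(L)\ge \tfrac12\operatorname{span}_a H(L)+1,$$
where $H(L)$ is the HOMFLY polynomial in the variables $a$ and $z$. The second, due to Yamada \cite{Ya}, is
$$\bi(L)\le s(D),$$
where $s(D)$ is the number of Seifert circles in a diagram $D$ of $L$. Murasugi \cite{Mu} showed that the MFW inequality is sharp for rational links and for fibered alternating links. Murasugi and Przytycki \cite{MP} then introduced an index $\ind(D)$, which counts Seifert circles that can be removed by rerouting strands, and conjectured that
\begin{equation}\label{eq:MP}
\bi(L)=s(D)-\ind(D)
\end{equation}
for every alternating diagram $D$. They verified this for several families, including certain algebraic links. They also found alternating links for which the MFW inequality is strict.

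Diao, Ernst and Hetyei \cite{DEH} expressed the braid index and the HOMFLY polynomial of a rational link in terms of its reduced alternating diagram. Equation \eqref{eq:MP} is known for alternating knots of genus at most four, by Stoimenow \cite{St1}. It is also known for alternating diagrams without lone crossings, by Diao, Hetyei and Liu \cite{DHL}; a crossing is \emph{lone} if no other crossing joins the same two Seifert circles. The work closest to ours is that of Diao, Ernst, Hetyei and Liu \cite{DEHL}, who settled all alternating Montesinos links and remarked that their techniques reach some subfamilies of the arborescent links. In each of these results the MFW inequality is sharp. For later work on nonalternating pretzel links see \cite{DEH2}.

In this paper we treat all alternating arborescent diagrams, with all orientations. Such a diagram is assembled from its $c(D)$ crossings by tangle sums. In Section~\ref{sec:diag} we attach a nonnegative integer, the \emph{loss}, to each step of the assembly. Our main result, Theorem~\ref{thm:main}, states that
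$$\bi(L)=s(D)-c(D)+(\text{the sum of the losses})=s(D)-\ind(D).$$
The upper bound is proved in Section~\ref{sec:reduce}. Section~\ref{sec:homfly} gives a recursion for the HOMFLY polynomial. The terms of this recursion that should produce the extreme powers of $a$ can cancel, and the main new step, in Section~\ref{sec:trans}, is a way around the cancellation. A closed braid is a transverse link, and the MFW inequality constrains not only this link but every transverse link that differs from it inside a ball. We show that there are enough of these other links to give the sharp bound, which is derived in Section~\ref{sec:braid}. Section~\ref{sec:poly} extends the formula to a class of diagrams with arbitrary basic polyhedron. In Section~\ref{sec:compare} we show that the MFW bound can be arbitrarily far from the braid index for the knots we consider.

We do not prove \eqref{eq:MP} for all alternating diagrams. Our method gains its strength from essential four-punctured spheres, and it would be interesting to find a substitute when there are none.

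\section{Alternating arborescent diagrams}\label{sec:diag}

All diagrams are oriented, and $w$ denotes the writhe. The \emph{Seifert graph} $G(D)$ has a vertex for each Seifert circle and an edge for each crossing. It is bipartite.

A \emph{tangle} has four ends, NW, NE, SW and SE. Smoothing all crossings of a tangle diagram $T$ leaves some circles and two arcs, which we call the \emph{terminals}. They are both vertical or both horizontal. We call $T$ \emph{odd}, and set $p(T)=1$, if the terminals point the same way. Otherwise $T$ is \emph{even} and $p(T)=0$. The Seifert graph $G(T)$ has the circles and the two terminals as vertices, and $s(T)$ is the number of its vertices. Closing each terminal on itself gives a link diagram $\hat T$. If $T$ is even we may instead join the terminals to each other, which gives a link diagram $\check T$.

In a horizontal or vertical sum of tangles $T_1$ and $T_2$, two ends of each summand are glued. Call a summand \emph{crosswise} if its two glued ends belong to the same terminal. There are three kinds of sums.
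\begin{enumerate}
\item In a \emph{series sum} $T_1\circ T_2$ both summands are crosswise. One terminal of each is used to form a new circle, and the parities add.
\item In a \emph{parallel sum} $T_1\parallel T_2$ neither summand is crosswise. The terminals of $T_1$ are identified with those of $T_2$, and all three tangles have the same parity.
\item In a \emph{mixed sum} $T_1\triangleleft T_2$ exactly one summand is crosswise, and we name it $T_1$. Then $T_2$ is even, both of its terminals are identified with one terminal of $T_1$, and the sum has the parity of $T_1$.
\end{enumerate}

\begin{definition}
An \emph{alternating arborescent tangle} is a tangle diagram built by horizontal and vertical sums from crossings whose overstrand joins SW to NE. It is \emph{positive} if its terminals are vertical and \emph{negative} otherwise. An \emph{alternating arborescent diagram} is a closure $\hat T$ or $\check T$ of such a tangle.
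\end{definition}

Up to a quarter turn of the page, these are exactly the alternating diagrams that are algebraic in the sense of Conway \cite{Co}. In particular the class is closed under mirror images. For a single crossing, the sign just defined is the usual crossing sign, and we write $x_+$ and $x_-$ for the two cases. In a series or parallel sum all three tangles have the same sign. A mixed sum has the sign of $T_1$, and $T_2$ has the opposite sign. We always fix one way of building $T$ from its crossings.

\begin{definition}\label{def:loss}
We assign an integer $d(T)$ to each alternating arborescent tangle and a \emph{loss} $\ell$ to each sum. A single crossing has $d=-1$. For a sum of parity $p$, with $d_i=d(T_i)$, we set
$$
\begin{array}{l|c|c}
 & d & \ell\\ \hline
T_1\circ T_2 & d_1+d_2 & 0\\
T_1\parallel T_2,\quad d_1\le d_2,\quad d_1+d_2\ge2 & d_1 & 0\\
T_1\parallel T_2,\quad d_1\le d_2,\quad d_1+d_2\le0 & \min(2-d_2,\,p) & 1-(d_1+d_2)/2\\
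T_1\triangleleft T_2 & d_1 & \max(0,\,1-d_2/2)
\end{array}
$$
The closure $\hat T$ has loss $0$, and $\check T$ has loss $\max(0,1-d(T)/2)$. The \emph{sign} of a step is the sign of $T_2$ for a sum, and the sign of $T$ for a closure. For a tangle or a diagram, $r^{\pm}$ is the number of its crossings of sign $\pm$ minus the total loss of its steps of sign $\pm$. We put $r=r^++r^-$.
\end{definition}

By induction $d(T)\equiv p(T)\pmod 2$. Hence the table covers all cases, once the summands of a parallel sum are suitably numbered, and the losses are integers.

\section{Reducing the number of Seifert circles}\label{sec:reduce}

Given a set $F$ of edges in a graph, give weight $-1$ to the edges in $F$ and weight $+1$ to the others. We call $F$ \emph{independent} if every cycle has positive weight. Let $\ind(D)$ be the largest size of an independent set in $G(D)$. This is the cycle index of \cite{MP}. Traczyk \cite{Tr} proved that for bipartite graphs it equals the recursively defined index used in the original statement of \eqref{eq:MP}.

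Proposition~\ref{prop:upper} below is due to Murasugi and Przytycki. Their proof had a gap, which was found and addressed by Stoimenow \cite{St1,St2}, so we include a proof of the form we need. The extremal path in the next lemma is modeled on an argument of Seb\H{o} \cite{Se}.

\begin{lemma}\label{lem:vertex}
Let $F$ be a nonempty independent set in a bipartite graph. There is a vertex $v$, incident to exactly one edge $e\in F$, such that every cycle of length at least $4$ that contains $v$ but not $e$ has weight at least $4$.
\end{lemma}

\begin{proof}
Call a path \emph{good} if its last edge is in $F$ and all its final segments have weight at most $0$. An edge of $F$ is a good path. Let $P$ be a longest good path, with last vertex $v$ and last edge $e$. A second edge of $F$ at $v$ would either extend $P$ to a longer good path or close a cycle of negative weight. So there is no such edge.

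Cycles have positive even weight. Suppose that a cycle $Z$ as in the statement has weight $2$. If $Z$ meets $P-v$, let $v'$ be the last vertex of $P-v$ on $Z$. The part of $P$ from $v'$ to $v$ and the lighter arc of $Z$ between these vertices form a cycle of weight at most $1$, which is impossible. So $Z$ meets $P$ only in $v$.

Both edges of $Z$ at $v$ have weight $1$. Starting from $v$, the first two edges of $Z$ have total weight $0$ or $2$, and in the latter case the remaining edges have total weight $0$. Thus, in one of the two directions, some proper initial segment of $Z$ has weight $0$. The shortest such segment extends $P$ to a longer good path, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Every diagram $D$ of a link $L$ satisfies $\bi(L)\le s(D)-\ind(D)$.
\end{proposition}

\begin{proof}
Let $F\neq\emptyset$ be independent, and choose $v$ and $e=vu$ by Lemma~\ref{lem:vertex}. By induction and Yamada's inequality, it suffices to find a diagram $D'$ of $L$ with $s(D')=s(D)-1$ in which $F-e$ is independent.

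Consider the region of the complement of the Seifert circles in $S^2$ that contains $e$. The disks complementary to this region, together with the crossings in it viewed as bands, form a thickened plane graph. In this graph take $v$, all edges at $v$ other than $e$, and their ends $u_1,\dots,u_k$. Independence makes $e$ lone, so $u$ is not among the $u_i$. Let $\gamma$ be the boundary component of a regular neighborhood of this subgraph that meets $e$. We call the side of $\gamma$ containing $v$ its inside. Every other band met by $\gamma$ joins some $u_i$ to a circle outside. Let $\gamma$ pass through the crossing $e$, and let it pass each of these other crossings on the side of $u_i$, cutting off a small tongue of $u_i$ that carries the crossing.

Reversing all orientations if necessary, draw $e$ with both strands pointing down and with $v$ on the left. Then $v$ runs clockwise, while $u$ and the $u_i$ run counterclockwise. Replace the overstrand of $e$ by an overpass that starts just above $e$, follows $\gamma$ counterclockwise, and ends just below $e$. This gives a diagram $D'$ of $L$ without the crossing $e$. The new strand runs in the same direction as each tongue it crosses. Smoothing therefore transfers the tongues to the new strand, keeps each $u_i$ as one circle, and merges $u$ and $v$ into a single circle $v^*$. So $s(D')=s(D)-1$.

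In $G(D')$, each edge that led from some $u_i$ to the outside now starts at $v^*$, and there are new edges between $v^*$ and the $u_i$. The vertex $v^*$ separates the inside from the outside. Each new edge is parallel to an old edge not in $F$, so the cycles inside have positive weight. A cycle outside comes from a cycle of $G(D)$, or from a path of length at least $2$ in $G(D)-v$ between two of $u,u_1,\dots,u_k$. Close such a path through $v$. If one of its ends is $u$, the weight is unchanged. Otherwise the weight grows by $2$ and becomes at least $4$, by Lemma~\ref{lem:vertex}. In both cases the path has positive weight.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $T$ be an alternating arborescent tangle with $d=d(T)$. Suppose that $d\le k\le\max(d,2)$ and $k\equiv d\pmod 2$. Then $G(T)$ has an independent set of size $r(T)-(k-d)/2$ for which every path between the terminals has weight at least $k$. Moreover, every alternating arborescent diagram $D$ satisfies $\ind(D)\ge r(D)$.
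\end{lemma}

\begin{proof}
For a single crossing, take its edge if $k=-1$ and the empty set if $k=1$. For a sum, take the union of the sets given by induction for suitable values $k_1$ and $k_2$.

In a series sum, the largest allowed value of each $k_i$ is at least $1$. We can therefore choose $k_1+k_2=k$.

In a parallel sum, a new cycle consists of one path between the terminals in each summand. So we need $k_1+k_2\ge2$ and $\min(k_1,k_2)\ge k$. If $d_1+d_2\ge 2$, take $(k_1,k_2)=(k,d_2)$; here $d_2\ge1$, so $k\le d_2$ by parity. If $d_1+d_2\le0$, take $(k_1,k_2)=(k,2-d)$. These values are allowed because $d\ge d_1$ and $2-d=\max(d_2,2-p)\ge k$.

In a mixed sum, the new cycles are the paths between the terminals of $T_2$. Take $(k_1,k_2)=(k,\max(d_2,2))$.

In every case $(k_1-d_1)+(k_2-d_2)=2\ell+(k-d)$, which gives the stated size. Finally, use $k=d$ for $\hat T$ and $k=\max(d,2)$ for $\check T$.
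\end{proof}

\section{The HOMFLY polynomial of arborescent diagrams}\label{sec:homfly}

We normalize $H$ by $aH(D_+)-a^{-1}H(D_-)=zH(D_0)$ and $H(\text{unknot})=1$. Put
$$R(D)=a^{w(D)}H(D),\qquad \delta=\frac{a-a^{-1}}{z},\qquad \Delta=\delta^2-1.$$
We use the linear skein theory of Lickorish and Millett \cite{LM}. The \emph{skein space} $V(T)$ is the vector space over $\mathbb Q(a,z)$ generated by the isotopy classes $[E]$ of tangles with the same oriented ends as $T$, modulo the skein relation. A tangle \emph{diagram} $E$ will stand for the vector $a^{w(E)}[E]$. With this convention $x_+-x_-$ is $z$ times the smoothing, a curl of sign $\pm$ contributes a factor $a^{\pm1}$, and a split circle contributes $\delta$. Sums of tangles extend bilinearly to skein spaces.

The space $V(T)$ has a basis $N,X$. Here $N$ consists of the two terminals. If $T$ is odd, $X$ is a negative crossing between them. If $T$ is even, $X$ is the other crossingless tangle. For $v=AN+BX$ we set
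$$B(v)=B,\qquad C(v)=\delta A+a^{-p}B,\qquad U(v)=B(v)/C(v),$$
the last when $C(v)\ne0$. Thus $B$ and $C$ are linear coordinates, and $C(T)=R(\hat T)$. In the even case, let $v^*$ denote $v$ with the roles of $N$ and $X$ exchanged. Then $v_1\triangleleft v_2=v_1\circ v_2^*$ and $R(\check T)=C(T^*)$.

\begin{proposition}\label{prop:homfly}
We have $C(x_\pm)=a^{\pm1}$ and $B(x_\pm)=1$. Writing $C_i=C(v_i)$ and $B_i=B(v_i)$, we have
\begin{align*}
C(v_1\circ v_2)&=C_1C_2, & B(v_1\circ v_2)&=B_1B_2,\\
\delta\, C(v_1\parallel v_2)&=C_1C_2+\Delta B_1B_2, & \delta\, B(v_1\parallel v_2)&=B_1C_2+C_1B_2+\kappa B_1B_2,\\
\delta\, C(v^*)&=C(v)+\Delta B(v), & \delta\, B(v^*)&=C(v)-B(v).
\end{align*}
Here $\kappa=\delta^2-2$ in the even case and $\kappa=-a-a^{-1}$ in the odd case.
\end{proposition}

\begin{proof}
The first claim follows from $x_+=x_-+zN$. For series sums it suffices to check basis vectors. We have $N\circ N=\delta N$, the even $X$ is the identity, $N\circ x_-=x_-\circ N=a^{-1}N$, and $x_-\circ x_-=X-za^{-1}N$. The last vector has $B=1$ and $C=a^{-2}$. For parallel sums, $N$ is the identity, and $X\parallel X$ equals $\delta X$ in the even case and $N-zX$ in the odd case. Substituting $A=(C-a^{-p}B)/\delta$ gives the last two lines.
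\end{proof}

These rules compute $H$ from any alternating arborescent diagram. For rational links they apply whether or not the all-even expansion required in \cite{DEH} exists. We will use them in the following form, where $U_i=U(v_i)$ and $U=U(v)$:
\begin{align}
C(v_1\parallel v_2)&=\frac{C_1C_2}{\delta}(1+\Delta U_1U_2), & U(v_1\parallel v_2)&=\frac{U_1+U_2+\kappa U_1U_2}{1+\Delta U_1U_2},\label{eq:par}\\
C(v^*)&=\frac{C(v)}{\delta}(1+\Delta U), & U(v^*)&=\frac{1-U}{1+\Delta U}.\label{eq:star}
\end{align}

Expand a nonzero $f\in\mathbb Q(a,z)$ as $g(z)a^k$ plus lower powers of $a$, with $0\neq g\in\mathbb Q(z)$. Put $\deg f=k$, and let $\tdeg f$ be the degree of the rational function $g$. We write $f\prec f'$ and $f\preceq f'$ for the lexicographic comparison of the pairs $(\deg,\tdeg)$, with $\deg 0=-\infty$. We write $f\sim f'$ if $f-f'\prec f'$. These relations respect products, and a sum is $\preceq$ its largest term. Note that $\Delta\sim a^2z^{-2}$, and that $\kappa\sim a^2z^{-2}$ in the even case and $\kappa\sim-a$ in the odd case.

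\begin{definition}
An element $f$ is \emph{tame} if $f=0$, or if $f\sim a^k$ or $f\sim-z^2a^k$ for some integer $k$.
\end{definition}

\begin{lemma}\label{lem:rational}
If $E$ is a rational tangle with the same oriented ends as $T$, then $C([E])\ne0$ and $U([E])$ is tame.
\end{lemma}

\begin{proof}
Adding a crossing in series multiplies $C$ and $U$ by powers of $a$, so we may assume that $T$ is even. Turn the page so that $N$ is vertical. Diagonally opposite ends are both incoming or both outgoing, so $E$ does not connect them. Hence the numerator and the denominator of the fraction of $E$ are not both odd. Either $E=N$, and then $U=0$, or the fraction has an all-even continued fraction expansion \cite[Lemma 2]{DS}. In the latter case, by Conway's classification \cite{Co}, $E$ is obtained from $X$ by repeating the following step and finally adding an even number of horizontal half twists: add a nonzero even number of horizontal half twists, then make a quarter turn.

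The final twists multiply $U$ by a power of $a$. A step replaces $U$ by $U'=a^{2k}U$ with $k\ne0$ and then applies \eqref{eq:star}. We claim that $U\sim1$ or $U\sim-z^2a^{-2}$ after each step. Initially $U=1$. If $k>0$, then $U'\succ1$ and the new value is $\sim-1/\Delta\sim-z^2a^{-2}$. If $k<0$, then $U'\prec\Delta U'\prec1$ and the new value is $\sim1$. In both cases $1+\Delta U'\neq0$, so $C$ stays nonzero.
\end{proof}

\section{Replacing transverse tangles with rational tangles}\label{sec:trans}

Let $\xi$ be the standard contact structure on $S^3$. A link or tangle is \emph{transverse} if it is everywhere positively transverse to $\xi$. Corners of such curves can be rounded, and we do so without comment. The \emph{self-linking number} $\slk(K)$ is the total linking number of $K$ with its push-off along a nowhere zero section of $\xi$. We use the following facts; see \cite{Ge} for the contact topology.
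\begin{enumerate}
\item A closed $n$-braid of writhe $w$ is a transverse link with $\slk=w-n$, and every transverse link is transversely isotopic to a closed braid \cite{Be}. As noted in \cite{FT}, the bound $\deg H\le n-w-1$ of \cite{FW,Mo} therefore says that every transverse link satisfies
\begin{equation}\label{eq:MFW}
a^{\slk(K)+1}H(K)\in\cO,\qquad\text{where }\cO=\{f\in\mathbb Q(a,z):\deg f\le0\}.
\end{equation}
\item An embedded sphere $S$ becomes \emph{convex} after a $C^\infty$-small perturbation \cite{Gi}. This means that $S=S\times\{0\}$ has a neighborhood $S\times\mathbb R$ on which $\xi$ is defined and cooriented by $\beta+u\,dt$, where $\beta$ is a $1$-form and $u$ is a function on $S$. Since $\xi$ is tight, Giroux's criterion shows that $\{u=0\}$ is a single circle. So $S_\pm=\{\pm u>0\}$ are open disks.
\end{enumerate}
Cutting knots along convex spheres is a familiar technique in the classification of Legendrian knots \cite{EH,ENV}. Here we combine it with skein theory.

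Fix a transverse link $K$. A ball $Q$ is \emph{adapted} if $S=\partial Q$ is convex, $K$ meets $S$ in four points, and $S$ is tangent to $\xi$ at these points. Any finite family of balls with disjoint boundaries, each meeting $K$ transversally in four points, can be made adapted. Indeed, tilt each sphere near the four points, keeping it transverse to $K$, so that they become nondegenerate tangencies with $\xi$. Then perturb it to be convex. The tangencies move slightly, and we follow them by a $C^1$-small isotopy of $K$, which preserves transversality and $\slk(K)$.

A \emph{filling} of an adapted ball $Q$ is a transverse tangle $E\subset Q$ that agrees with $K$ near $\partial Q$. Let $K[E]$ be the result of replacing $K\cap Q$ by $E$, and put $\nu(E)=\slk(K[E])-\slk(K)$. For fillings of balls with disjoint interiors we have
\begin{equation}\label{eq:add}
\slk(K[E_1,\dots,E_n])=\slk(K)+\nu(E_1)+\dots+\nu(E_n).
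\end{equation}
This follows from bilinearity of the linking number: each replacement adds a $1$-cycle in the interior of its own ball, and cycles in disjoint balls do not link.

\begin{definition}
Let $\Lambda(Q)$ be the $\cO$-submodule of the skein space of $Q$ generated by the vectors $a^{\nu(E)}[E]$, where $E$ runs over all fillings of $Q$.
\end{definition}

\begin{theorem}\label{thm:span}
Every adapted ball $Q$ has two fillings $E_0,E_1$ that are rational tangles and whose vectors $a^{\nu(E_i)}[E_i]$ generate $\Lambda(Q)$.
\end{theorem}

\begin{proof}
We work in $S\times\mathbb R$, with $Q$ on the side $t\le0$. At the points of $K\cap S$ we have $\beta=0$. Hence the two points where $K$ leaves $Q$ lie in $S_+$, and the two where it enters lie in $S_-$.

\emph{Step 1: two small unknots.} Along $\{u=0\}$ the form $\beta$ does not vanish, so locally $\beta=g\,dy$ with $g>0$. By the contact condition, $x=u/g$ and $y$ are local coordinates on $S$, and $\xi$ is defined by $dy+x\,dt$. Choose two disjoint charts of this kind. Over each of them take the curve
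$$(x,y,t)=\bigl(\eta\cos\theta,\ -\tfrac{\eta}{4}\sin2\theta,\ \sin\theta\bigr),$$
with $\eta>0$ small. It is transverse because $y'+xt'=\eta/2$. Scaling $y$ to zero deforms it into a planar ellipse, so it is unknotted. Its projection along $\partial_x\in\xi$ has one crossing, so its self-linking number is $\pm1$, and \eqref{eq:MFW} forces $-1$. The two curves form an unlink $K_0$ with $\slk(K_0)=-2$, which meets each of $S_+$ and $S_-$ in two points.

\emph{Step 2: the fillings.} Consider a motion of two distinct points in $S_+$ and two distinct points in $S_-$, with time $t$. Orient its trace upward over $S_+$ and downward over $S_-$. If the motion is slow enough, the term $u\,dt$ dominates $\beta$, so the trace is transverse. Let $\sigma$ be a slow motion that exchanges the two points of $K_0\cap S_+$ by a positive half twist and fixes $K_0\cap S_-$. Let $\pi$ be a slow motion from $K_0\cap S$ to $K\cap S$.

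Since $\xi$ is invariant under vertical translation, we can stack such pieces. For $i=0,1$, let $E_i$ consist, from bottom to top, of the lower half of $K_0$, then $\sigma^i$, then $\pi$, ending at $t=0$. For $j=0,1$, let $E_j'$ start at $t=0$ and consist of the reverse of $\pi$, then $\sigma^j$, then the upper half of $K_0$. At a point of $K\cap S$, these tangles and $K$ point to the same side of the plane $TS=\xi$. A small bend therefore makes them agree with $K$ near $S$. Now $E_i$ is a filling of $Q$, and $E'_j$ is a filling of the complementary ball. Each $E_i$ consists of two trivial arcs followed by a braid, so it is rational.

Cancelling $\pi$ against its reverse, through slow motions, shows that $E_i\cup E'_j$ is transversely isotopic to $K_0$ with $\sigma^{i+j}$ inserted. As a link, this is the closed $2$-braid with $i+j$ positive crossings. Over the contractible set $S_+\times\mathbb R$ we may compute $\slk$ with the section of $\xi$ that projects to a constant vector field on $S_+\cong\mathbb R^2$. Each half twist then adds $1$, so $\slk(E_i\cup E_j')=i+j-2$.

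\emph{Step 3: generation.} Define linear functionals on the skein space by
$$\varphi_j([E])=a^{\slk(K)+\nu(E'_j)+1}H(E\cup E_j').$$
By \eqref{eq:add}, every filling $E$ satisfies $\varphi_j(a^{\nu(E)}[E])=a^{\slk(E\cup E_j')+1}H(E\cup E'_j)$. This lies in $\cO$ by \eqref{eq:MFW}. For $E=E_0,E_1$ these values form the matrix
$$\begin{pmatrix} a^{-1}\delta & 1\\ 1 & a^{-1}\delta+z\end{pmatrix}.$$
Its determinant $a^{-2}\Delta$ has degree $0$, so the matrix is invertible over $\cO$. The skein space has dimension two. Hence the two vectors $a^{\nu(E_i)}[E_i]$ form a basis, and every $a^{\nu(E)}[E]$ has coordinates in $\cO$ with respect to it.
\end{proof}

Now let $D$ be a diagram of the link type of $K$, with a family of nested or disjoint tangles marked in it. An isotopy from $D$ to $K$ carries each marked tangle $T$ to a ball $Q_T$. We take these balls to be adapted, with disjoint boundaries, and put
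$$\Lambda(T)=a^{w(T)}\Lambda(Q_T)\subset V(T).$$
The following properties are immediate from the definitions, \eqref{eq:MFW} and \eqref{eq:add}.
\begin{enumerate}
\item[(L1)] The vector of the diagram $T$ lies in $\Lambda(T)$.
\item[(L2)] If $T$ is a sum of $T_1$ and $T_2$, and $v_i\in\Lambda(T_i)$, then the corresponding sum of $v_1$ and $v_2$ lies in $\Lambda(T)$.
\item[(L3)] If $T_1,\dots,T_n$ are disjoint, and $D[v_1,\dots,v_n]$ is obtained by substituting $v_i\in\Lambda(T_i)$ for $T_i$, then
$$\deg R(D[v_1,\dots,v_n])\le w(D)-\slk(K)-1.$$
\end{enumerate}
The next lemma supplies the freedom that we need in order to avoid cancellation.

\begin{lemma}\label{lem:free}
Suppose that $v\in\Lambda(T)$, that $C(v)\neq0$, and that $U(v)$ is not tame. Then $\Lambda(T)$ contains every $v'$ with $\deg C(v')\le\deg C(v)$ and $\deg B(v')\le\deg B(v)$.
\end{lemma}

\begin{proof}
Use the coordinates $(C/C(v),B/B(v))$, so that $v=(1,1)$. We must show that $\cO^2\subset\Lambda(T)$. By Theorem~\ref{thm:span}, $v$ is an $\cO$-combination of two elements of $\Lambda(T)$ that are multiples of rational tangles. One of them has a coordinate of degree at least $0$. Multiplying it by a nonpositive power of $a$ gives $(f_1,f_2)\in\Lambda(T)$ with $\max(\deg f_1,\deg f_2)=0$.

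If $\deg(f_1-f_2)<0$, then $f_2/f_1\sim1$. The value of $U$ on $(f_1,f_2)$ would then be $\sim U(v)$, contrary to Lemma~\ref{lem:rational}. So $f_1-f_2$ is a unit of $\cO$, and $(1,1)$ and $(f_1,f_2)$ generate $\cO^2$.
\end{proof}

\section{The braid index of alternating arborescent diagrams}\label{sec:braid}

We keep the notation of the previous section. Let $T$ be an alternating arborescent tangle in $D$, and mark all tangles that occur in its construction.

\begin{proposition}\label{prop:witness}
There is a vector $v\in\Lambda(T)$ with $\deg C(v)=s(T)-1-2r^-(T)$ such that
\begin{enumerate}
\item[$(+)$] if $T$ is positive, then $U(v)\preceq a^{p(T)-2}$;
\item[$(-)$] if $T$ is negative, then $\deg U(v)=-d(T)$ and $\tdeg U(v)\ge2\max(d(T),0)$.
\end{enumerate}
If $T$ is even, there is also a vector $v'\in\Lambda(T)$ with
\begin{equation}\label{eq:closed}
\deg C(v'^*)=s(T)-2-2r^-(\check T)\quad\text{and}\quad U(v'^*)\preceq1,
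\end{equation}
and with $U(v'^*)\sim1$ if $T$ is positive.
\end{proposition}

\begin{proof}
Note first that if $T$ is negative and $d(T)\ge2$, then $(-)$ gives $\tdeg U(v)\ge4$. So $U(v)$ is not tame, and Lemma~\ref{lem:free} applies to $v$.

We begin by obtaining $v'$ from $v$, using \eqref{eq:star}. Write $U=U(v)$ and $d=d(T)$. If $T$ is positive, then $U\prec\Delta U\prec1$, and $v'=v$ works. If $T$ is negative and $d\le0$, then $U\succeq1$. Hence $\deg(1+\Delta U)=2-d$, which is twice the loss of the closure, and $U(v^*)\preceq1/\Delta$. Again $v'=v$ works. If $T$ is negative and $d\ge2$, the loss is $0$, and Lemma~\ref{lem:free} lets us take $C(v')=C(v)$ and $B(v')=0$.

We now construct $v$ by induction. For a crossing take $v=x_\pm$, by (L1); here $C=a^{\pm1}$ and $U=a^{\mp1}$. For a sum, let $v_1,v_2$ be the vectors given by induction, and write $U_i=U(v_i)$ and $d_i=d(T_i)$. In each case below, $v\in\Lambda(T)$ by (L2).

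\smallskip\noindent\textbf{Case 1:} $T=T_1\circ T_2$. Take $v=v_1\circ v_2$. Both $C$ and $U$ multiply, and $s(T)=s(T_1)+s(T_2)-1$. Condition $(-)$ is preserved because $\deg$ and $\tdeg$ are additive. Condition $(+)$ is preserved because $U_1U_2\preceq a^{-2}$.

\smallskip\noindent\textbf{Case 2:} $T=T_1\triangleleft T_2$. Let $v_2'$ satisfy \eqref{eq:closed} for $T_2$, and take $v=v_1\triangleleft v_2'$. We have $s(T)=s(T_1)+s(T_2)-2$ and $r^-(T)=r^-(T_1)+r^-(\check T_2)$, so $C(v)$ has the required degree. If $T$ is positive, then $U(v)\preceq U_1$. If $T$ is negative, then $T_2$ is positive, so $U(v)\sim U_1$.

\smallskip
In the remaining cases $T=T_1\parallel T_2$ with $d_1\le d_2$. We take $v=v_1\parallel v_2$, possibly after changing $B(v_2)$. Here $s(T)=s(T_1)+s(T_2)-2$. By \eqref{eq:par}, $C(v)$ has the required degree provided that $\deg(1+\Delta U_1U_2)$ equals $0$ when $T$ is positive and $2\ell$ when $T$ is negative.

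\smallskip\noindent\textbf{Case 3:} $T$ is positive. Then $\Delta U_1U_2\preceq\Delta a^{-2}\prec1$, and each of $U_1$, $U_2$ and $\kappa U_1U_2$ is $\preceq a^{p-2}$.

\smallskip\noindent\textbf{Case 4:} $T$ is negative and $d_2\le1$. Then $d(T)=p$. By $(-)$, we have $U_i\succeq1$ in the even case and $U_i\succeq z^2a^{-1}$ in the odd case. In both cases $\kappa U_i\succ1$ and $\Delta U_1U_2\succ1$. Therefore $\deg(1+\Delta U_1U_2)=2-d_1-d_2=2\ell$ and $U(v)\sim\kappa/\Delta$. The latter is $\sim1$ if $p=0$ and $\sim-z^2a^{-1}$ if $p=1$, as $(-)$ requires.

\smallskip\noindent\textbf{Case 5:} $T$ is negative, $d_2\ge2$ and $d_1+d_2\ge2$. By Lemma~\ref{lem:free} we may keep $C(v_2)$ and make $U_2=0$. Then $1+\Delta U_1U_2=1$ and $U(v)=U_1$. This agrees with $\ell=0$ and $d(T)=d_1$.

\smallskip\noindent\textbf{Case 6:} $T$ is negative, $d_2\ge2$ and $d_1+d_2\le0$. By Lemma~\ref{lem:free} we may keep $C(v_2)$ and make $U_2=a^{-d_2}$. Then $U_2\prec U_1$ and $\kappa U_2\prec1$; note that $d_2\ge3$ in the odd case. Also $\deg(\Delta U_1U_2)=2-d_1-d_2=2\ell>0$. Hence $U(v)\sim1/(\Delta U_2)\sim z^2a^{d_2-2}$. Since $d(T)=2-d_2\le0$, condition $(-)$ holds.
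\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be an alternating arborescent diagram of an oriented link $L$. Then
$$\bi(L)=s(D)-r(D)=s(D)-\ind(D),$$
where $r(D)$ is $c(D)$ minus the sum of the losses of Definition~\ref{def:loss}. Moreover, the largest self-linking number of a transverse representative of $L$ is $w(D)-s(D)+2r^-(D)$.
\end{theorem}

\begin{proof}
Let $K$ be a transverse representative of $L$. If $D=\hat T$, substitute for $T$ the vector $v$ of Proposition~\ref{prop:witness}. If $D=\check T$, substitute $v'$, and note that $s(D)=s(T)-1$. In both cases the resulting value of $R$ has degree $s(D)-1-2r^-(D)$. By (L3),
\begin{equation}\label{eq:sl}
\slk(K)\le w(D)-s(D)+2r^-(D).
\end{equation}
Now let $L$ be the closure of a braid with $n=\bi(L)$ strands and writhe $w_0$. Taking the mirror image exchanges $r^+$ and $r^-$. Applying \eqref{eq:sl} to the closed braid and to its mirror image gives
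\begin{align*}
w_0-n&\le w(D)-s(D)+2r^-(D),\\
-w_0-n&\le-w(D)-s(D)+2r^+(D).
\end{align*}
Their sum says that $n\ge s(D)-r(D)$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:indep} give $n\le s(D)-\ind(D)\le s(D)-r(D)$. So all of these inequalities are equalities, and the closed braid attains the bound \eqref{eq:sl}.
\end{proof}

\begin{example}
Consider the rational link with signed vector $(3,2,3,3,-1,-2,-3,4,-4)$ from \cite[Section 6]{DEH}. Its diagram has $25$ crossings and $15$ Seifert circles. Build it one crossing at a time, starting from the last twistbox. After the successive twistboxes, $d$ takes the values $-4,-4,-3,1,0,-3,1,-1,1$. The losses incurred in these twistboxes are $0,3,3,4,0,1,5,0,4$, and the closure has loss $0$. Theorem~\ref{thm:main} gives $\bi=15-25+20=10$, the value found in \cite{DEH}.
\end{example}

\section{Inserting arborescent tangles into other alternating diagrams}\label{sec:poly}

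Proposition~\ref{prop:witness} makes no assumption on the part of $D$ outside $T$. We can therefore combine it with the following result of \cite{DHL}, stated in this form in \cite[Theorem 4.1]{DEHL}. If $D$ is alternating and has no lone crossing, then
\begin{equation}\label{eq:DHL}
\deg R(D)=s(D)-1,\qquad \tdeg R(D)=c(D)-s(D)+1-2\mu(D),
\end{equation}
where $\mu(D)$ is the number of pairs of Seifert circles joined by negative crossings. Both formulas persist under split unions, so $D$ need not be connected.

\begin{theorem}\label{thm:poly}
Let $D$ be an alternating diagram of $L$ that contains disjoint, possibly rotated, alternating arborescent tangles $T_1,\dots,T_n$ with $d(T_i)\ge1$. Suppose that the diagram $D_\emptyset$, obtained by replacing each $T_i$ with its two terminals, has no lone crossing. Then
$$\bi(L)=s(D)-\sum_{i=1}^n r(T_i)=s(D)-\ind(D).$$
\end{theorem}

\begin{proof}
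Take the union of the sets given by Lemma~\ref{lem:indep} with $k=d(T_i)$. A cycle of $G(D)$ is either a cycle of some $G(T_i)$, or consists of paths between terminals and of edges outside the tangles. All of these have positive weight, so $\ind(D)\ge\sum r(T_i)$. As in the proof of Theorem~\ref{thm:main}, it remains to find $v_i\in\Lambda(T_i)$ with
\begin{equation}\label{eq:goal}
\deg R(D[v_1,\dots,v_n])=s(D)-1-2\sum r^-(T_i).
\end{equation}

Start with the vectors of Proposition~\ref{prop:witness}. Whenever $U(v_i)$ is not tame, use Lemma~\ref{lem:free} to make it $0$ while keeping $C(v_i)$. This applies in particular to every negative $T_i$ with $d(T_i)\ge2$. If $U(v_i)=0$, put $M_i=N$ and $\lambda_i=0$. Otherwise choose $M_i$ from the table
$$
\begin{array}{l|c|c}
T_i & M_i & U(M_i)\\ \hline
\text{negative, odd} & x_-\parallel x_- & \sim -z^2a^{-1}\\
\text{positive, odd} & x_+\parallel x_+ & \sim a^{-1}\\
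\text{positive, even} & (x_+\parallel x_+)\circ(x_+\parallel x_+) & \sim a^{-2}
\end{array}
$$
and put $\lambda_i=U(v_i)/U(M_i)$. Since $U(v_i)$ is tame and satisfies $(+)$ or $(-)$, either $\lambda_i\sim1$ or $\deg\lambda_i<0$. Comparing the coordinates $B$ and $C$ gives
$$\frac{v_i}{C(v_i)}=\lambda_i\frac{M_i}{C(M_i)}+(1-\lambda_i)\frac N\delta.$$
For $I\subset\{1,\dots,n\}$, let $D_I$ be obtained by inserting $M_i$ for $i\in I$ and $N$ for $i\notin I$. Then
$$\frac{R(D[v_1,\dots,v_n])}{\prod_i C(v_i)}=\sum_I\rho_I\prod_{i\in I}\lambda_i\prod_{i\notin I}(1-\lambda_i),\qquad \rho_I=\frac{R(D_I)}{\delta^{\,n-|I|}\prod_{i\in I}R(\hat M_i)}.$$

The diagrams $D_I$ and $\hat M_i$ are alternating and have no lone crossings. By \eqref{eq:DHL}, $\deg\rho_I=s(D_\emptyset)-1-n$ for all $I$. Up to a constant independent of $I$, $\tdeg\rho_I$ equals $2\sum_{i\in I}\mu(\hat M_i)-2\mu(D_I)$. This does not decrease as $I$ grows, because inserting $M_i$ raises $\mu$ by at most $\mu(\hat M_i)$.

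Let $I_0=\{i:\lambda_i\sim1\}$. A term with $I\not\subset I_0$ has smaller degree than the term of $I_0$. A term with $I\subsetneq I_0$ has $\rho_I\preceq\rho_{I_0}$ and contains a factor $1-\lambda_i\prec1$. So the sum is $\sim\rho_{I_0}$. Since $s(D)=s(D_\emptyset)+\sum(s(T_i)-2)$, equation \eqref{eq:goal} follows.
\end{proof}

\section{Comparing the braid index with the MFW bound}\label{sec:compare}

We finish by showing that the cancellation avoided in Case 5 of Proposition~\ref{prop:witness} does occur. Write $T^{m}$ for the series sum of $m$ copies of $T$, and let dots stand for lower powers of $a$. All crossings below are negative, so $r=r^-$.

\begin{example}\label{ex:knot}
Let $P_2=x_-\parallel x_-$ and $P_3=x_-\parallel P_2$, and put
$$W=x_-^{3}\parallel(P_2\circ P_3^{2}),\qquad W'=x_-^{3}\parallel P_3^{3},\qquad Z=x_-\parallel(W\circ W'\circ P_3^{5}).$$
Deleting full twists shows that $Z$ has no closed component and connects its ends as a single crossing does. Thus $\hat Z$ is a knot diagram. It has $39$ crossings and $16$ Seifert circles. The one separate copy of $P_2$ has total loss $2$, and each of the ten copies of $P_3$ has total loss $3$; all of these have $d=1$. The last sums in $W$ and $W'$ have loss $1$ and give $d=-1$. The last sum in $Z$ has loss $0$. By Theorem~\ref{thm:main}, the braid index is $16-39+34=11$.

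Now put $h=1+z^2$. By \eqref{eq:par},
\begin{align*}
U(P_2)&=-z^2a^{-1}+\cdots, & U(P_3)&=-ha^{-1}+\cdots,\\
U(W)&=-h^{-2}a+\cdots, & U(W')&=-z^2h^{-3}a+\cdots.
\end{align*}
The leading term of $C$ does not cancel in these steps, so both summands of $Z$ satisfy $\deg C=s-1-2r$. Their values of $U$ are $U_1=a$ and $U_2=-z^2a^{-3}+\cdots$. Hence $\deg(1+\Delta U_1U_2)<0$. All powers of $a$ in a HOMFLY polynomial have the same parity, so
$$\deg C(Z)\le s(Z)-3-2r(Z)=3.$$
For any diagram $D$, the lowest power of $a$ in $R(D)$ is at least $1-s(D)$ \cite{Mo}. Here this is $-15$, so the MFW bound is at most $10$.
\end{example}

\begin{theorem}
For every $n\ge1$ there is a prime knot with an alternating arborescent diagram whose braid index exceeds its MFW bound by at least $n$.
\end{theorem}

\begin{proof}
Let $T=Z^{n}\circ P_2\circ P_3^{m}$ with $n+m$ odd, and let $D=\check T$. The tangle $T$ has no closed component and connects its ends as $N$ does, so $D$ represents a knot. The Seifert graph of $D$ is one of its checkerboard graphs and is $2$-connected. Thus $D$ is a prime reduced alternating diagram, and the knot is prime by \cite{Me}.

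For large $m$ we have $d(T)\ge2$ and $\deg(\Delta U(T))<0$. Then $r(D)=r(T)$, and \eqref{eq:star} and Example~\ref{ex:knot} give
$$\deg R(D)=\deg C(T)-1\le s(D)-1-2r(D)-2n.$$
The lowest power of $a$ in $R(D)$ is at least $1-s(D)$, so the MFW bound is at most $s(D)-r(D)-n$. By Theorem~\ref{thm:main}, the braid index is $s(D)-r(D)$.
\end{proof}

\end{document}
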